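\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\boB}{\mathcal{B}}
\newcommand{\boD}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zw}{Z^{\rm w}}
\newcommand{\zr}{z^{\rm rat}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lift}{Lift}
\DeclareMathOperator{\hair}{Hair}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The Kontsevich integral of torus knots and the heat equation
\footnote{\emph{Keywords}: Kontsevich integral, torus knots, loop expansion, branched coverings. \emph{Mathematics Subject Classification}: 57K16.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
March\'e computed the unwheeled Kontsevich integral of torus knots up to loop degree 3, wrote it as a coloring of chains of circles, and found how it changes under cyclic branched coverings. We give a short proof of these three results. The integral is obtained by applying the heat operator to an exponential of wheels. Once poles are allowed, the heat equation becomes a first order equation, which is solved by a sum over trees. The argument works in every loop degree and gives the coefficients in closed form.
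\end{abstract}

\section{Introduction and notations}

There are four sections. This one fixes the notation and states the results that we quote. The other three prove Propositions 1, 2 and 4 of March\'e's paper \cite{M1}: the formula for the unwheeled integral of a torus knot up to loop degree 3, its rational form as a coloring of chains, and the action of the covering operator $\lift_r$.

The proof rests on two observations. First, if a series is written as a differential operator applied to the exponential of a strut, then wheeling multiplies this operator by $\Omega$ and unwheeling divides it by $\Omega$. This gives the whole integral in three lines. Second, gluing together two legs of a connected diagram amounts to attaching one wheel colored by $\log x$. This gives the rational form.

The proof in \cite{M1} goes through successive truncated expansions, a simplification by computer, a cancellation of polar terms and a separate study of closed diagrams. March\'e later treated all loop degrees \cite{M2}. There the unwheeling is the limit of a recursive sequence of series with two kinds of legs. The result is encoded by gluing graphs, which are then reduced to trees. We need none of these steps, and the coefficient of a tree $T$ with $k$ vertices comes out as $(pq)^{1-k}/|\Aut T|$. The 2-loop part was also found by Ohtsuki \cite{O}, in the product form that we recover.

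All these proofs, including ours, start from Le's cabling formula. The calculus of struts in Lemma \ref{gauss} is standard, and versions of it occur in \cite{BL,BLT,M2}. Formula \eqref{heat} is an analogue of the Gaussian integrals of Rozansky for the colored Jones polynomial of torus knots \cite{R}, and of Bar-Natan and Lawrence for Seifert spaces \cite{BL}. An unpublished formula of Bar-Natan for torus knots, which we have not seen, is mentioned in \cite{M1,O}. Lemma \ref{radial} is a diagrammatic form of Harish-Chandra's formula for the radial part of the Laplacian \cite{HC}. The use of inverse legs, and the circle by circle treatment of $\lift_r$, are ideas of \cite{M1}.

\subsection{Normalizations of the Kontsevich integral}

Let $\boB$ be the completed algebra of uni-trivalent diagrams modulo AS and IHX, with disjoint union as product. Components without legs are allowed. We write $\frown$ for the strut, $x^n$ for the wheel with $n$ legs, and $\theta$ for the wheel $x^2$ with its legs glued together. For $A\in\boB$, the series $A_s$ is obtained by multiplying each diagram with $n$ legs by $s^n$.

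If $A$ or $B$ has no strut component, $\partial_AB$ is the sum of the gluings of all legs of $A$ to some legs of $B$, and $\langle A,B\rangle$ is its part without legs. Clearly
\begin{equation}\label{rules}
\partial_A\partial_B=\partial_{AB},\qquad (\partial_AB)_s=\partial_{A_{1/s}}B_s .
\end{equation}
Put
$$G^s=\exp(\tfrac s2\!\frown),\qquad \Delta=\partial_\frown,\qquad H^s=\exp(\tfrac s2\Delta).$$
The Laplacian $\Delta$ glues an ordered pair of legs in all ways. The heat operator $H^s$ glues any set of disjoint unordered pairs, with weight $s$ for each pair. We apply both only to series without struts.

Let $f(x)=\frac12\log\frac{\sinh(x/2)}{x/2}=\frac{x^2}{48}+\cdots$ and $\Omega=\exp f(x)$. If $K$ is a knot with framing 0, let $\sigma Z(K)\in\boB$ be its Kontsevich integral, transported by the Poincar\'e--Birkhoff--Witt isomorphism. The unwheeled integral is $\Zw(K)=\partial_{\Omega^{-1}}\sigma Z(K)$. We quote three general facts from the theory of Wheels and Wheeling \cite{BLT}.

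\begin{itemize}
\item The unknot $U$ satisfies $\sigma Z(U)=\Omega$.
\item For $D\in\boB$ we have $\partial_D\Omega=\langle D,\Omega\rangle\,\Omega$. Taking $D=\Omega$ gives $\Zw(U)=\Omega/\langle\Omega,\Omega\rangle$. Taking for $D$ the strut gives $\Delta\Omega=\frac{\theta}{24}\Omega$, and hence
\begin{equation}\label{eigen}
H^s\Omega_n=e^{sn^2\theta/48}\,\Omega_n .
\end{equation}
\item Le's cabling formula, in the form of \cite[Proposition 1.1]{O}: the $(p,q)$ cable $K'$ of $K$, with framing 0, satisfies
\begin{equation}\label{cable}
\Zw(K')=e^{(pq-q/p)\theta/48}\,G^{-pq}\,
\partial_{\Omega^{-1}}\Bigl(\partial_\Omega\bigl(\Zw(K)\,G^{q/p}\bigr)\Bigr)_p .
\end{equation}
\end{itemize}

\subsection{Loop degree and rationality}

The loop degree of a connected diagram is its first Betti number. We write
$$\langle\Omega,\Omega\rangle\,\Zw(K)=\exp(z_1+z_2+z_3+\cdots),$$
where $z_k$ is a series of connected diagrams of loop degree $k$.

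In loop degree at least 2, we use the usual description of connected diagrams as trivalent graphs whose oriented edges are colored by power series. The color $x^n$ stands for $n$ legs attached on the left of the edge. The relations are multilinearity, $x\mapsto-x$ when an edge is reversed, AS, IHX on an edge colored by 1, and sliding: $x_1+x_2+x_3=0$ for the three edges leaving a vertex.

Adding the sliding relations on one side of a separating edge shows that $x=0$ on this edge. Its color can therefore be taken to be constant, and \emph{colors move freely past the ends of a separating edge}. Let $X_k$ be the chain of $k$ circles joined by $k-1$ edges. We denote by $(g_1|g_2)$ and $(g_1|g_2|g_3)$ the chains $X_2$ and $X_3$ with successive circles colored by the $g_i$. The joining edges are attached on the same side as the legs.

Let $\boD$ be the similar space in which the colors are rational functions of $t$ without pole at $t=1$, with $t\mapsto t^{-1}$ for reversal and $t_1t_2t_3=1$ for sliding. The substitution $t=e^x$ defines $\hair:\boD\to\boB$. For $k\ge2$, the logarithm of the unwheeled rational invariant of Garoufalidis and Kricker \cite{GK1,GK2} has a $k$-loop part $\zr_k\in\boD$ with $\hair\zr_k=z_k$. Its denominators are powers of the Alexander polynomial.

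Finally, we allow a pole at $t=1$, respectively at $x=0$, on each non-separating edge. This gives spaces $\boD'$ and $\boB'$ of connected graphs, the second completed by degree, and a map $\hair:\boD'\to\boB'$. In \cite{M1} poles are allowed on all edges, and diagrams are identified with their images in the resulting space. An identity in $\boB'$ implies the same identity there.

\section{Computation of the torus knot integral}

Let $p>0$ and $q\ne0$ be coprime. From now on $K$ is the torus knot $K_{p,q}$, that is, the $(p,q)$ cable of $U$. Put $F=\langle\Omega,\Omega\rangle\Zw(K_{p,q})$ and
$$\eps=\frac1{pq},\qquad \kappa=\frac1{48}\Bigl(pq-\frac pq-\frac qp\Bigr),$$
$$a=f(px),\qquad b=f(qx),\qquad d=f(pqx),\qquad c=a+b-d .$$
For connected diagrams $D$ and $E$, let $\{D,E\}$ be the sum of the gluings of one leg of $D$ to one leg of $E$. Let $[D,E]$ be the sum of the gluings of two legs of $D$ to two legs of $E$. For series of wheels $u,v,w$, counting legs gives
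\begin{equation}\label{chains}
\{u,v\}=(u'|v'),\qquad \{(u'|v'),w\}=(w'|u''|v')+(w'|v''|u').
\end{equation}

\begin{prop}\label{formula}
In $\boB$ we have
\begin{equation}\label{heat}
F=e^{\kappa\theta}\,H^{\eps}\Bigl(\frac{\Omega_p\,\Omega_q}{\Omega_{pq}}\Bigr)=e^{\kappa\theta}\,H^\eps e^c .
\end{equation}
The terms of loop degree at most $3$ are
\begin{equation}\tag{$*$}
\begin{aligned}
z_1={}&c,\\
pq\,z_2={}&(a'|b')-(c'|d'),\\
p^2q^2z_3={}&\tfrac12(a'|b''|a')+\tfrac12(b'|a''|b')+\tfrac12(d'|c''|d')-\tfrac12(c'|d''|c')\\
&-(d'|a''|b')-(d'|b''|a')+(d'|d''|c')+[a,b]-[c,d].
\end{aligned}
\end{equation}
\end{prop}

\begin{rem}
On substituting $a'=pf'(px)$, $a''=p^2f''(px)$ and so on, $(*)$ becomes term by term the formula of \cite[Proposition 1]{M1}. Diagrams without legs are kept throughout our proof, so they need no separate discussion.
\end{rem}

\subsection{Step 1: Gaussians}

\begin{lem}\label{gauss}
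If $A$ has no strut and $s\neq0$, then $\partial_{A_{1/s}}G^s=G^s\,H^{1/s}A$.
\end{lem}

\begin{proof}
In $\partial_AG^s$, a strut glued by one end prolongs a leg of $A$, with weight $s$. A strut glued by both ends joins two legs of $A$, also with weight $s$. The remaining struts form $G^s$. Replacing $A$ by $A_{1/s}$ divides by $s$ for each leg. A free leg then has weight 1 and a joined pair has weight $1/s$.
\end{proof}

\subsection{Step 2: cabling and unwheeling}

Lemma \ref{gauss} and \eqref{eigen} give $\Omega\,G^{q/p}=\lambda\,\partial_{\Omega_{p/q}}G^{q/p}$, where $\lambda=e^{-p\theta/(48q)}$. By \eqref{rules}, the three operations in \eqref{cable} act as follows:
\begin{align*}
\partial_\Omega(\Omega\,G^{q/p})&=\lambda\,\partial_{\Omega\,\Omega_{p/q}}\,G^{q/p},\\
\bigl(\partial_\Omega(\Omega\,G^{q/p})\bigr)_p&=\lambda\,\partial_{\Omega_{1/p}\Omega_{1/q}}\,G^{pq},\\
\partial_{\Omega^{-1}}\bigl(\partial_\Omega(\Omega\,G^{q/p})\bigr)_p&=\lambda\,\partial_{\Omega_{1/p}\Omega_{1/q}\Omega^{-1}}\,G^{pq}.
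\end{align*}
By Lemma \ref{gauss} again, the last series is $\lambda\,G^{pq}H^\eps(\Omega_q\Omega_p\Omega_{pq}^{-1})$. Inserting it in \eqref{cable} proves \eqref{heat}.

\subsection{Step 3: loop degree at most 3}

Let $A\star B$ be the sum of the gluings of some legs of $A$ to some legs of $B$, with weight $\eps$ for each glued pair. A pair of legs of $AB$ lies in $A$, lies in $B$, or has one leg in each. Hence $H^\eps(AB)=H^\eps A\star H^\eps B$. Apply this to both sides of $e^c\,\Omega_{pq}=\Omega_p\Omega_q$, and use \eqref{eigen} and \eqref{heat}. The exponentials of $\theta$ cancel, leaving
$$F\star e^d=e^a\star e^b .$$
The logarithm of each side is its connected part. For series of wheels $u$ and $v$, the connected part of $e^u\star e^v$ up to loop degree 3 is
$$u+v+\eps(u'|v')+\eps^2Q(u,v),\qquad Q(u,v)=[u,v]+\tfrac12(u'|v''|u')+\tfrac12(v'|u''|v').$$
In $F\star e^d$, the components $z_2$ and $z_3$ of $F$ contribute in addition $z_2+z_3+\eps\{z_2,d\}$. Comparing loop degrees 1, 2 and 3 gives $z_1=c$ and
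$$z_2+\eps(c'|d')=\eps(a'|b'),\qquad z_3+\eps\{z_2,d\}+\eps^2Q(c,d)=\eps^2Q(a,b).$$
By \eqref{chains},
$$\{z_2,d\}=\eps\bigl((d'|a''|b')+(d'|b''|a')-(d'|c''|d')-(d'|d''|c')\bigr),$$
and $(*)$ follows. \qed

\section{Rationality}

In loop degree 1 we have $c=f-\frac12\log P(e^x)$, where
$$P(t)=\frac{(t^{pq/2}-t^{-pq/2})(t^{1/2}-t^{-1/2})}{(t^{p/2}-t^{-p/2})(t^{q/2}-t^{-q/2})}$$
is the Alexander polynomial of $K_{p,q}$. For the higher degrees, put $\ell=\frac12\log x$; only its derivatives will be used. With $t=e^x$, let
$$\varphi_n=\bigl(f(nx)+\ell\bigr)'=\frac n4\,\frac{t^n+1}{t^n-1},\qquad
\varphi=(c+\ell)'=\varphi_p+\varphi_q-\varphi_{pq}.$$
Since $\frac d{dx}=t\frac d{dt}$, all derivatives of $\varphi$ are rational in $t$.

Let $T$ be a tree with at least two vertices. Replace each vertex of valence $n$ by a circle colored by $\varphi^{(n-1)}$. Attach the $n$ edges on its left, and average over their cyclic orders. Call the result $T(\varphi)\in\boD'$.

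\begin{prop}\label{trees}
For every $k\ge2$ we have $z_k=\hair R_k$ in $\boB'$, where
$$R_2=\frac1{pq}\,(\varphi_{pq}-\varphi_p\,|\,\varphi_{pq}-\varphi_q),\qquad
R_k=\frac1{(pq)^{k-1}}\sum_{T}\frac{T(\varphi)}{|\Aut T|}\quad(k\ge3).$$
The sum runs over the isomorphism classes of trees with $k$ vertices. In particular
$$R_3=\frac1{2p^2q^2}\,(\varphi|\varphi'|\varphi),$$
and for $k\le3$ the part of loop degree $k$ is a coloring of $X_k$.
\end{prop}

\subsection{The Laplacian of a connected diagram}

We first extend $\{D,E\}$ to colors with poles. Choose an edge of $D$ and an edge of $E$, differentiate their colors, and join them by a new edge attached on their left. Then sum over the choices. A wheel counts as one edge, so $\{\ell,E\}$ makes sense. The new edge is separating, so its position relative to the colors is irrelevant. For power series we therefore recover the previous definition.

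This operation respects the relations of $\boB'$. Reversing the chosen edge produces two signs, which cancel. An edge colored by 1 contributes nothing, so IHX is preserved. For a sliding relation, Leibniz's rule gives sliding relations plus the sum of the three attachments of the new edge next to the vertex, and that sum is an IHX relation.

\begin{lem}\label{radial}
If $D\in\boB$ is connected and has at least one loop, then $\Delta D=2\{\ell,D\}$ in $\boB'$. Moreover $\{\ell,\ell\}=0$.
\end{lem}

\begin{proof}
We describe diagrams in Lie notation: $\ad_x\beta$ is an edge coming from $\beta$ with $x$ attached on its left, and a dot joins two free ends. Label the $i$-th leg of $D$ by $\alpha$ and the others by $x$, and write the result as $v_i\cdot\alpha$. By IHX, the sum of the attachments of a new leg $\beta$ to all the legs of $D$ is zero:
$$\sum_{j\ne i}D(\dots,\alpha,\dots,\ad_\beta x,\dots)+v_i\cdot\ad_\beta\alpha=0,$$
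where the displayed arguments are in positions $i$ and $j$. By AS, this reads
$$\sum_{j\ne i}D(\dots,\alpha,\dots,\ad_x\beta,\dots)=(\ad_{v_i}\beta)\cdot\alpha .$$
Now join $\alpha$ to $\beta$ by an edge colored by $1/x$ and oriented towards $\beta$. This is allowed, because all the diagrams involved are connected, so the edge does not separate. On the left, $1/x$ cancels $\ad_x$, and each term becomes $D$ with its legs $i$ and $j$ glued. On the right, the $i$-th leg of $D$ is attached to a circle colored by $1/x=2\ell'$. Summing over $i$ gives $\Delta D=2\{\ell,D\}$.

Next, IHX on the middle edge turns $4\{\ell,\ell\}=(\frac1x|\frac1x)$ into a multiple of the theta graph colored by $\frac1{x_1x_2}$. The average of this color over the cyclic permutations of the three edges is $\frac{x_1+x_2+x_3}{3x_1x_2x_3}=0$.
\end{proof}

\subsection{Proof of Proposition \ref{trees}}

A connected diagram made from wheels by gluing $k-1$ pairs of legs has loop degree $k$. So we can write $H^se^c=e^u$, where $u=\sum_{k\ge1}s^{k-1}u_k$ and $u_k$ has loop degree $k$. We have $u_1=c$, and \eqref{heat} gives
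$$z_2=\eps u_2+\kappa\theta,\qquad z_k=\eps^{k-1}u_k\quad(k\geq3).$$
The heat equation $\frac{\partial}{\partial s}e^u=\frac12\Delta e^u$ reads $\frac{\partial u}{\partial s}=\frac12\Delta u+\frac12\{u,u\}$. By Lemma \ref{radial}, in $\boB'$ it becomes
$$\frac{\partial u}{\partial s}=\frac12\{u+\ell,\,u+\ell\}.$$
In other words, if $V_1=c+\ell$ and $V_k=u_k$ for $k\ge2$, then
\begin{equation}\label{rec}
(k-1)V_k=\frac12\sum_{i+j=k}\{V_i,V_j\}\qquad(k\ge2).
\end{equation}

This is the classical recursion for trees. Give the tree with one vertex the value $c+\ell$. Then $\{T_1(\varphi),T_2(\varphi)\}$ is the sum of the $T(\varphi)$ over the ways of forming a tree $T$ by joining a vertex of $T_1$ to a vertex of $T_2$. Indeed, the two colors are differentiated once more. The new edge can be attached to any arc of each circle, since the color can be put on any arc, so the average over cyclic orders is preserved.

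Now $\sum_T T(\varphi)/|\Aut T|$ is $1/k!$ times the sum over the trees with vertex set $\{1,\dots,k\}$. Cutting one of the $k-1$ edges of such a tree leaves an unordered pair of trees, each with a marked vertex. Hence these sums satisfy \eqref{rec}, and by induction
$$u_k=\sum_T\frac{T(\varphi)}{|\Aut T|}\qquad(k\ge2).$$
This settles $k\ge3$, and gives $z_2=\frac\eps2(\varphi|\varphi)+\kappa\theta$.

The same computation with $f(nx)$ in place of $c$, compared with \eqref{eigen}, gives $\frac12(\varphi_n|\varphi_n)=n^2\theta/48$. Therefore
$$z_2=\frac\eps2\Bigl((\varphi|\varphi)+(\varphi_{pq}|\varphi_{pq})-(\varphi_p|\varphi_p)-(\varphi_q|\varphi_q)\Bigr)
=\eps\,(\varphi_{pq}-\varphi_p\,|\,\varphi_{pq}-\varphi_q),$$
which completes the proof. \qed

\subsection{The identification in loop degrees 2 and 3}

Proposition \ref{trees} says that $\zr_k$ and $R_k$ have the same image in $\boB'$. This is the sense in which \cite{M1} computes the rational invariant, with the remark that nothing is lost in low degrees. As a complement, we prove the case of this remark that is needed. Call an element \emph{even} if it is fixed by the substitution $t\mapsto t^{-1}$ on all edges at once.

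\begin{lem}\label{inj}
In loop degree $k=2$ or $3$, an even element of $\boD$ or $\boD'$ with zero image in $\boB'$ is zero.
\end{lem}

\begin{proof}
Let $\Gamma$ be the theta graph if $k=2$ and the tetrahedron if $k=3$. As is well known (compare \cite{MO}), the colorings of $\Gamma$ span. Indeed, IHX on a separating edge which touches a cycle lowers the number of separating edges. Apart from $\Gamma$, the only graph without a separating edge is the necklace with two double edges. The color of one of its simple edges slides to the other, and IHX on the freed edge gives two tetrahedra.

Embed $\Gamma$ in the oriented sphere and number the faces $0,\dots,k$. On an edge with face $i$ on its left and face $j$ on its right, substitute $t=t_i/t_j$, and multiply the colors. A combination of colorings of $\Gamma$ is determined modulo sliding by the resulting function $\psi$. This is because the colorings modulo sliding form a localization of $\Q[H^1(\Gamma,\Z)]$, and $H^1(\Gamma,\Z)$ is the lattice generated by the $t_i/t_j$.

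For any colored graph, let $W$ be the sum of these products over all embeddings in the sphere and all numberings of the faces. Each vertex whose orientation disagrees with that of the sphere contributes a sign. No pole is met, since only separating edges have the same face on both sides. This is the genus 0 part of the $\mathfrak{gl}_N$ weight system \cite{BN}, so it respects AS and IHX, and it clearly respects sliding. The substitution $x=x_i-x_j$ defines $W$ on $\boB'$, compatibly with $t_i=e^{x_i}$. Hence $W$ vanishes on our element.

The graph $\Gamma$ has an even number of vertices and exactly two embeddings, which are mirror images. So $W=\sum_g g\psi$, where $g\in S_{k+1}\times\{\pm1\}$ permutes the $t_i$ and possibly inverts them all. Every permutation of the faces comes from a symmetry of $\Gamma$, which reverses all vertex orientations or none. As our element is even, every $g\psi$ represents it. Their sum is zero, so the element is zero.
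\end{proof}

The element $R_k$ is even because $\varphi$ and the $\varphi_n$ are odd and the valences of a tree have even sum. The element $\zr_k$ is even because torus knots are invertible, and reversing a knot replaces $t$ by $t^{-1}$ in the construction of \cite{GK1}. Thus $\zr_2=R_2$ and $\zr_3=R_3$ in $\boD'$. For $k\ge4$ we claim only the equality in $\boB'$.

\section{Branched coverings}

Let $r\ge1$ be prime to $pq$. Up to a signature term, the operator $\lift_r$ of \cite{GK2} sends the unwheeled rational invariant of a knot to that of its $r$-fold cyclic branched covering. In loop degree 1 it replaces $P(t)$ by $\prod_{\tau^r=t}P(\tau)$, up to a unit.

On a connected colored graph $\Gamma$ it is defined as follows. Write the denominators as polynomials in $t^r$, and expand the product of the numerators in $\Q[H^1(\Gamma,\Z)]$. Discard the classes not divisible by $r$, replace $t^r$ by $t$ everywhere, and multiply by $r$. The discarding step is an average over the characters of $H^1(\Gamma,\Z/r)$. It is therefore independent of the choice of denominators, and makes sense on $\boD'$.

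\begin{prop}
The operator $\lift_r$ fixes the part of loop degree $1$, and
$$\lift_rR_k=r^{k-1}R_k\qquad\text{for all }k\ge2 .$$
For $k=2,3$ we also have $\lift_r\zr_k=r^{k-1}\zr_k$ in $\boD$.
\end{prop}

\begin{proof}
The roots of $P$ are simple. They are the $pq$-th roots of unity which are neither $p$-th nor $q$-th roots of unity. Raising to the power $r$ permutes them, which settles loop degree 1.

For a tree of circles, $H^1$ is the direct sum of the groups of the circles. So $\lift_r$ acts on the color of each circle separately, and then multiplies by $r$. On expansions at $t=0$, the action on a color is
$$L\Bigl(\sum_j\alpha_jt^j\Bigr)=\sum_j\alpha_{rj}t^j .$$
For $n>0$ prime to $r$, it fixes $\varphi_{\pm n}=-\frac n4(1+2t^n+2t^{2n}+\cdots)$. Moreover $L\circ t\frac d{dt}=r\,t\frac d{dt}\circ L$. A circle of valence $m$ is therefore multiplied by $r^{m-1}$. In a tree with $k$ vertices, the numbers $m-1$ add up to $2(k-1)-k=k-2$. The total factor is $r\cdot r^{k-2}=r^{k-1}$.

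Finally, no root of $P$ is an $r$-th root of unity, so $\lift_r\zr_k-r^{k-1}\zr_k$ is an even element of $\boD$. For $k=2,3$ it vanishes in $\boD'$, and hence in $\boD$ by Lemma \ref{inj}.
\end{proof}

\begin{thebibliography}{GK2}

\bibitem[BN]{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995), 423--472.

\bibitem[BL]{BL} D. Bar-Natan and R. Lawrence, \emph{A rational surgery formula for the LMO invariant}, Israel J. Math. 140 (2004), 29--60; arXiv:math/0007045.

\bibitem[BLT]{BLT} D. Bar-Natan, T. T. Q. Le and D. P. Thurston, \emph{Two applications of elementary knot theory to Lie algebras and Vassiliev invariants}, Geom. Topol. 7 (2003), 1--31; arXiv:math/0204311.

\bibitem[GK1]{GK1} S. Garoufalidis and A. Kricker, \emph{A rational noncommutative invariant of boundary links}, Geom. Topol. 8 (2004), 115--204.

\bibitem[GK2]{GK2} S. Garoufalidis and A. Kricker, \emph{Finite type invariants of cyclic branched covers}, Topology 43 (2004), 1247--1283; arXiv:math/0107220.

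\bibitem[HC]{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. 79 (1957), 87--120.

\bibitem[M1]{M1} J. March\'e, \emph{On Kontsevich integral of torus knots}, arXiv:math/0310111 (2003).

\bibitem[M2]{M2} J. March\'e, \emph{A computation of the Kontsevich integral of torus knots}, Algebr. Geom. Topol. 4 (2004), 1155--1175; arXiv:math/0404264.

\bibitem[MO]{MO} D. Moskovich and T. Ohtsuki, \emph{Vanishing of 3-loop Jacobi diagrams of odd degree}, J. Combin. Theory Ser. A 114 (2007), 919--930.

\bibitem[O]{O} T. Ohtsuki, \emph{A cabling formula for the 2-loop polynomial of knots}, Publ. Res. Inst. Math. Sci. 40 (2004), 949--971; numbering as in arXiv:math/0310216.

\bibitem[R]{R} L. Rozansky, \emph{Higher order terms in the Melvin--Morton expansion of the colored Jones polynomial}, Comm. Math. Phys. 183 (1997), 291--306.

\end{thebibliography}

\end{document}
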